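\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{Optimal relaxation rates for extended reaction-diffusion\\
systems with unequal diffusivities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider bounded nonnegative solutions in $\R^N$ of the reaction-diffusion
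system associated with the reaction $n\cA \rightleftharpoons m\cB$. For all
dimensions, diffusivities and stoichiometric coefficients, we prove that the
derivatives of any order decay as they do for the heat equation, with constants
independent of the reaction rate, and that the reaction term is $\cO(t^{-1})$.
These rates are optimal. The case of $\cA \rightleftharpoons 2\cB$ on the real
line was conjectured by Gallay and Slijep\v{c}evi\'c. We also prove their
conjecture that every solution is asymptotic to a solution of a scalar nonlinear
diffusion equation, with the sharp uniform error $\cO(t^{-1})$ when $n=1$.
Finally, we show that positive complex balanced equilibria of arbitrary reaction
networks are stable in $L^\infty(\R^N)$. The proofs combine the weak Harnack
inequality with a regularity estimate that is uniform in the reaction rates.
\end{abstract}

\section{Introduction}\label{sec1}

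When chemical species diffuse and react according to the law of mass action,
their concentrations $c = (c_1,\dots,c_I)$ solve a system of the form
\begin{equation}\label{RDgen}
  c_t = D\Delta c + R(c)\,, \qquad
  R(c) = \sum_j k_j\, c^{\xi_j}(\xi_j' - \xi_j)\,.
\end{equation}
Here $D$ is a positive diagonal matrix, and the $j$-th reaction turns the
complex $\xi_j \in \N^I$ into the complex $\xi_j' \in \N^I$ at rate $k_j > 0$.
A state $c_* \in (0,\infty)^I$ is a {\em complex balanced} equilibrium \cite{HJ} if
\begin{equation}\label{CB}
  \sum_{j \,:\, \xi_j = \xi} k_j\, c_*^{\xi_j} =
  \sum_{j \,:\, \xi_j' = \xi} k_j\, c_*^{\xi_j} \qquad \hbox{for all } \xi \in \N^I\,.
\end{equation}
In a bounded domain with no-flux boundary conditions, the entropy relative to
$c_*$ is then a Lyapunov function, and it yields exponential convergence to
equilibrium in many situations, see \cite{DFT,Ta} and the references therein.

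In the whole space $\R^N$, a bounded solution usually has infinite entropy and
need not converge to any particular state. One asks instead how fast it becomes
locally homogeneous and chemically equilibrated. We study this question mainly
for the reaction $n\cA \rightleftharpoons m\cB$, where $1 \le n \le m$ are
integers. The system reads
\begin{equation}\label{RD}
  u_t = a\Delta u - nk\rho\,, \qquad v_t = b\Delta v + mk\rho\,, \qquad
  \rho = u^n - v^m\,,
\end{equation}
with $a,b,k > 0$, and its homogeneous equilibria form the curve
$\cE = \{(\bar u,\bar v) \in \R_+^2\,;\, \bar u^n = \bar v^m\}$.
For $N = 1$ and $(n,m) = (1,2)$, Gallay and Slijep\v{c}evi\'c
\cite[Proposition~1.2]{GS} proved that bounded nonnegative solutions satisfy
\begin{equation}\label{GSest}
  \|u_x(t)\|_\infty + \|v_x(t)\|_\infty \le \frac{C\log(2+t)}{t^{1/2}}\,, \qquad
  \|\rho(t)\|_\infty \le \frac{C}{(1+t)^{1/2}}\,.
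\end{equation}
When $a = b$ they obtained the better rates $t^{-1/2}$ and $t^{-1}$, and they
conjectured that these rates, and their analogues for higher derivatives, hold
for all $a,b$. They also indicated that their method extends to other values of
$(n,m)$ if $a/b$ is close to $1$. Later, Mielke and Schindler \cite{MS1,MS2}
studied solutions on the line that connect two positive equilibria at
$\pm\infty$. They proved convergence to a self-similar profile for data of finite
relative entropy, if either $n = m$ or the two equilibria are close enough. We
are not aware of any improvement of \eqref{GSest} for general bounded data.

To state our results, we write $\partial^\gamma = \partial_t^{\gamma_0}
\partial_{x_1}^{\gamma_1}\cdots\partial_{x_N}^{\gamma_N}$ and we denote by
$|\gamma| = 2\gamma_0 + \gamma_1 + \dots + \gamma_N$ the {\em parabolic} order of
$\gamma \in \N^{N+1}$. The initial data $u_0,v_0 \in L^\infty(\R^N)$ satisfy, for
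some $M > 0$,
\begin{equation}\label{data}
  0 \le u_0 \le M^{1/n}\,, \qquad 0 \le v_0 \le M^{1/m}\,.
\end{equation}

\begin{thm}\label{main1}
For any $\gamma \in \N^{N+1}$ there is a constant $C$, depending only on
$N,a,b,n,m,\gamma$, such that the solution of \eqref{RD} with data \eqref{data}
satisfies, for all $t > 0$,
\begin{equation}\label{mainest}
  \|\partial^\gamma u(t)\|_\infty \le \frac{C M^{1/n}}{t^{|\gamma|/2}}\,, \quad
  \|\partial^\gamma v(t)\|_\infty \le \frac{C M^{1/m}}{t^{|\gamma|/2}}\,, \quad
  \|\partial^\gamma \rho(t)\|_\infty \le
  \frac{C M}{t^{|\gamma|/2}\,(1 + kM^{1-1/n}\,t)}\,.
\end{equation}
\end{thm}

In particular, in every dimension, all such solutions approach $\cE$ uniformly
on compact sets. For the system studied in \cite{GS} we obtain the conjectured
rates, and also the slaving relation that was derived formally in
\cite[Section~6]{GS}.

\begin{cor}\label{cor:GS}
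If $(n,m) = (1,2)$, there is a constant $C = C(N,a,b,k,M)$ such that, for $t > 0$,
\begin{gather}
  t\,\|\nabla u(t)\|_\infty^2 + t\,\|\nabla v(t)\|_\infty^2
  + (1+t)\,\|u(t) - v(t)^2\|_\infty \le C\,, \label{conj}\\
  \Bigl\|\rho - \frac{2(a-b)v\Delta v + 2a|\nabla v|^2}{k(1+4v)}\Bigr\|_\infty
  \le \frac{C}{t^2}\,. \label{slaving}
\end{gather}
\end{cor}

We next describe the slow motion along $\cE$. For $w \ge 0$, let
$(\cU(w),\cV(w))$ be the unique point of $\cE$ such that $m\,\cU + n\cV = w$, and
set $\Phi = ma\,\cU + nb\,\cV$. Since $\cU$ and $\cV$ are increasing, all
difference quotients of $\Phi$ lie between $\min(a,b)$ and $\max(a,b)$. The problem
\begin{equation}\label{eff}
  W_t = \Delta\Phi(W)\,, \qquad W(0) = mu_0 + nv_0\,,
\end{equation}
has a unique bounded nonnegative weak solution, see Section~\ref{ssec51}. It is
the fast reaction limit of \eqref{RD}, which was justified in bounded domains by
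Bothe and Hilhorst \cite{BH}. For $(n,m) = (1,2)$ one has $\Phi'(w) = a +
(b-a)(1+8w)^{-1/2}$, and it is conjectured in \cite[Section~6]{GS} that this
equation governs the long-time behavior of all solutions.

\begin{thm}\label{main2}
Let $\nu = 1$ if $n = 1$, and $0 < \nu < 1/(n-1)$ if $n \ge 2$. There is a
constant $C = C(N,a,b,n,m,k,M,\nu)$ such that the solutions of \eqref{RD} and
\eqref{eff} with data \eqref{data} satisfy
\begin{equation}\label{effest}
  \|u(t) - \cU(W(t))\|_\infty + \|v(t) - \cV(W(t))\|_\infty
  \le \frac{C}{(1+t)^\nu}\,, \qquad t > 0\,.
\end{equation}
\end{thm}

\begin{rem}\label{rem:opt}
Exclude the case where both $a = b$ and $n = m$. If the data equal two different
equilibria on the half-spaces $\pm x_1 > 0$, then $t^{j/2}\|\partial_{x_1}^j
u(t)\|_\infty$, $t^{j/2}\|\partial_{x_1}^j v(t)\|_\infty$ and
$t\|\rho(t)\|_\infty$ stay bounded away from zero as $t \to +\infty$. Moreover
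\eqref{effest} fails for $\nu > 1$ if $n = 1$, and for $\nu > 1/(n-1)$ if
$n \ge 2$. These facts are proved in Section~\ref{ssec54}, where we also obtain
the diffusive mixing of two arbitrary equilibria.
\end{rem}

Our last result concerns general networks, which have no comparison principle.
The stability of equilibria in the uniform norm is mentioned as an open question
in \cite[Section~6]{GS} for the reaction $\cA_1 \rightleftharpoons \cA_2 + \cA_3$.
All positive equilibria of that reaction satisfy \eqref{CB}.

\begin{thm}\label{main3}
Let $c_* \in (0,\infty)^I$ satisfy \eqref{CB}, and let $\ell \in \N$. There exist
$\epsilon_0, C > 0$ such that, if $\|c_0 - c_*\|_\infty \le \epsilon_0$, the
solution of \eqref{RDgen} in $\R^N$ with data $c_0$ is global and satisfies
\[
  \|\partial^\gamma (c - c_*)(t)\|_\infty + (1+t)\,\|\partial^\gamma R(c)(t)\|_\infty
  \le \frac{C\|c_0 - c_*\|_\infty}{t^{|\gamma|/2}}\,, \qquad
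  t > 0\,, \quad |\gamma| \le \ell\,.
\]
\end{thm}

The proof of \eqref{GSest} in \cite{GS} rests on a second dissipative structure,
which we do not use. By scaling, Theorem~\ref{main1} follows from an interior
estimate that is uniform in the reaction rate, and we prove that estimate in
three steps. First, the maximum and the minimum of $u^n,v^m$ obey scalar
differential inequalities in which the rate does not appear. They are close in
$L^2$ when the reaction is fast, so the weak Harnack inequality makes their joint
oscillation small. Second, near a positive equilibrium, the nonlinearity can be
moved from the stiff reaction term into the parabolic operator, where it is a
small perturbation. Third, a suitable choice of scale handles the points where
the concentrations are small and the reaction degenerates.

Several ingredients come from earlier work. The use of extremal inequalities for
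the maximum and minimum of the components of a cooperative system can be found in
Busca and Sirakov \cite{BS}. The polynomial entropy in Lemma~\ref{lem:L2} is the
one of \cite{GS}. The iteration over cut-off functions in Section~\ref{ssec41} is
a standard device, see \cite{Kr}. Integrating the mass balance in time, as we do
in Section~\ref{sec5}, is familiar from the duality method \cite{Pi}, and the
barrier in Section~\ref{ssec53} is of Bernstein type. Stability arguments based
only on $L^\infty$ smoothing were developed for periodic patterns in \cite{HRS}.

Section~\ref{sec2} collects the preliminaries, and Section~\ref{sec3} contains
the oscillation estimate. Theorems~\ref{main1}, \ref{main2} and \ref{main3} are
proved in Sections~\ref{sec4}, \ref{sec5} and \ref{sec6}, respectively.
Section~\ref{sec7} lists further consequences and remaining questions.

\section{Preliminary results}\label{sec2}

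The Cauchy problem is solved as in \cite[Section~2]{GS}. A fixed point argument
gives a unique local mild solution, which is nonnegative and is smooth for
$t > 0$. The system is cooperative, and comparison with the equilibrium
$(M^{1/n},M^{1/m})$ shows that the bounds \eqref{data} persist, so the solution is
global. By the strong maximum principle, $u$ and $v$ are both positive for
$t > 0$, unless the solution is identically zero.

For $z = (x,t)$ we denote $Q_r(z) = B_r(x) \times (t-r^2,t]$, and $Q_r = Q_r(0)$.
We embed \eqref{RD} in the family
\begin{equation}\label{RD2}
  u_t = a\Delta u - \alpha\rho\,, \qquad v_t = b\Delta v + \beta\rho\,, \qquad
  \rho = u^n - v^m\,,
\end{equation}
where $\alpha,\beta > 0$ are arbitrary. This family is invariant under
translations and under the scalings
\begin{equation}\label{scaling}
  \tilde u(x,t) = \mu^{-1/n}u(rx,r^2t)\,, \qquad
  \tilde v(x,t) = \mu^{-1/m}v(rx,r^2t)\,, \qquad r,\mu > 0\,,
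\end{equation}
which replace $(\alpha,\beta)$ by $(\alpha r^2\mu^{1-1/n},\beta r^2\mu^{1-1/m})$.
We set
\[
  H = \max(u^n,v^m)\,, \qquad h = \min(u^n,v^m)\,, \qquad \kappa = \max(\alpha,\beta)\,.
\]
A {\em normalized solution} is a smooth positive solution of \eqref{RD2} on
$\overline{Q_1}$ such that $H \le 1$. In Sections~\ref{sec2}--\ref{sec4},
constants may depend on $N,a,b,n,m$, but never on $\alpha,\beta$ or on the
solution. Slow reactions cause no difficulty: by the interior $L^p$ and Schauder
estimates for the heat equation \cite{Li}, normalized solutions satisfy
\begin{equation}\label{slow}
  |\partial^\gamma u| + |\partial^\gamma v| \le C(\gamma,\kappa_0)
  \quad \hbox{in } Q_{3/4}\,, \qquad \hbox{if } \kappa \le \kappa_0\,.
\end{equation}

We call a continuous function $\varphi$ a {\em supersolution} if
$\varphi_t \ge \min(a\Delta\varphi,b\Delta\varphi)$ in the viscosity sense. This
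means that any smooth function touching $\varphi$ from below satisfies that
inequality at the contact point. Such a $\varphi$ is a viscosity supersolution
for the minimal Pucci operator with ellipticity constants $\min(a,b)$ and
$\max(a,b)$. We can therefore use the growth lemma of Krylov and Safonov \cite{KS}.

\begin{lem}\label{lem:KS}
For any $\delta \in (0,1)$ there exists $\eta = \eta(N,a,b,\delta) \in (0,1)$ with
the following property. If $\varphi \ge 0$ is a supersolution in $Q_r(z)$, if
$\lambda > 0$, and if $|\{\varphi \ge \lambda\} \cap Q_r(z)| \ge \delta|Q_r|$,
then $\varphi(z) \ge \eta\lambda$.
\end{lem}

This is a form of the weak Harnack inequality for viscosity supersolutions, see
\cite[Corollary~4.14]{Wa} or \cite[Theorem~4.15]{IS}. Indeed, we may assume that
$Q_r(z) = Q_1$. Applied along chains of cylinders, that inequality gives
$(\int_K \varphi^{p_0})^{1/p_0} \le C_K\,\varphi(0)$ for some $p_0 > 0$ and any
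compact set $K \subset B_1 \times (-1,0)$. It suffices to take $K$ such that
$|Q_1 \setminus K| \le \delta|Q_1|/2$.

\section{A pair of extremal inequalities}\label{sec3}

Throughout this section, $(u,v)$ is a normalized solution.

\begin{lem}\label{lem:extremal}
The functions $-H$ and $h^{1/m}$ are supersolutions.
\end{lem}

\begin{proof}
Let a smooth function $\phi$ touch $H$ from above at $z$. If $H(z) = u(z)^n$, then
$\rho(z) \ge 0$ and $\phi$ also touches $u^n$ from above. Thus, at the point $z$,
\[
  \phi_t - a\Delta\phi \le (\partial_t - a\Delta)u^n
  = -n\alpha u^{n-1}\rho - an(n-1)u^{n-2}|\nabla u|^2 \le 0\,.
\]
If $H(z) = v(z)^m$, then $\rho(z) \le 0$ and likewise $\phi_t \le b\Delta\phi$.
In both cases $\phi_t \le \max(a\Delta\phi,b\Delta\phi)$, which is the first claim.

Now let $\phi$ touch $h^{1/m} = \min(u^{n/m},v)$ from below at $z$. If the minimum
is $u^{n/m}$, then $\rho \le 0$ and $u_t \ge a\Delta u$ at $z$. As $s \mapsto
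s^{n/m}$ is increasing and concave, we obtain $\phi_t \ge a\Delta\phi$. If the
minimum is $v$, then $\rho \ge 0$ and $\phi_t \ge b\Delta\phi$ at $z$.
\end{proof}

We next show that the gap $H - h = |\rho|$ is small on average as soon as one of
the two rates is large. Let $Q^- = B_{1/4} \times (-1/4,-1/16)$.

\begin{lem}\label{lem:L2}
We have $\int_{Q^-}\rho^2 \dd x\dd t \le C\kappa^{-1/4}$.
\end{lem}

\begin{proof}
We may assume $\kappa \ge 1$. This proof does not use that $n \le m$, so by
symmetry we may also assume $\alpha \le \beta = \kappa$. Fix $\zeta \in
C_c^\infty(B_1 \times (-1,0))$ with $0 \le \zeta \le 1$ and $\zeta = 1$ on $Q^-$.
Let $X,A,B$ be the $L^2(Q_1)$ norms of $\zeta\rho$, $\zeta\nabla u$,
$\zeta\nabla v$. For any polynomial $e(u,v)$, integration by parts gives
\begin{align*}
  \int \zeta^2(\alpha e_u - \beta e_v)\rho
  &+ \int \zeta^2\bigl(ae_{uu}|\nabla u|^2 + (a+b)e_{uv}\nabla u\cdot\nabla v
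  + be_{vv}|\nabla v|^2\bigr) \\
  &= \int e\,\partial_t(\zeta^2) - \int \nabla(\zeta^2)\cdot
  \bigl(ae_u\nabla u + be_v\nabla v\bigr)\,.
\end{align*}
If $e = e_1(u) + e_2(v)$, one more integration by parts bounds the right-hand
side by $C\sup_{[0,1]}(|e_1| + |e_2|)$. The choice
\[
  e = \frac{u^{n+1}}{n+1} + \frac{\alpha}{\beta}\,\frac{v^{m+1}}{m+1}
\]
thus gives $\alpha X^2 \le C$, hence $\alpha X \le C\kappa^{1/2}$. The choices
$e = u^2$ and $e = v^2$ give $A^2 \le C(1 + \alpha X) \le C\kappa^{1/2}$ and
$B^2 \le C\kappa$. Finally we take $e = v^{m+1}/(m+1) - u^nv$, for which
$e_v = -\rho$ and $e_{vv} \ge 0$. We find
\[
  \kappa X^2 \le C\bigl(1 + \alpha X + A^2 + AB + A + B\bigr) \le C\kappa^{3/4}\,.
  \qedhere
\]
\end{proof}

\begin{prop}\label{prop:osc}
There exist $C,\tau > 0$ such that
\[
  \omega(r) := \sup_{Q_r}H - \inf_{Q_r}h \le
  C\bigl(r^\tau + (\kappa r^2)^{-1/8}\bigr)\,, \qquad 0 < r \le 1\,.
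\]
\end{prop}

\begin{proof}
Let $\overline H = \sup_{Q_1}H$, $\underline h = \inf_{Q_1}h$ and
$\lambda = \omega(1)/3$. Assume first that $\omega(1) \ge C_0\kappa^{-1/8}$, where
$C_0$ is large. By Lemma~\ref{lem:L2} and Chebyshev's inequality, $H - h \le
\lambda$ on at least half of $Q^-$. At such points $(\overline H - H) + (h -
\underline h) \ge 2\lambda$. Hence one of the sets $\{\overline H - H \ge
\lambda\}$ and $\{h - \underline h \ge \lambda\}$ fills at least a quarter of
$Q^-$. For any $z \in Q_{1/4}$ we have $Q^- \subset Q_{1/2}(z) \subset Q_1$, and
we apply Lemmas~\ref{lem:KS} and \ref{lem:extremal} in $Q_{1/2}(z)$.

In the first case, the supersolution $\overline H - H$ satisfies
$\overline H - H(z) \ge \eta\lambda$. In the second case, let $s_0 =
\underline h^{1/m}$ and $s_1 = (\underline h + \lambda)^{1/m} - s_0$. The
supersolution $h^{1/m} - s_0$ is at least $\eta s_1$ at $z$, and the binomial
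formula gives
\[
  h(z) - \underline h \ge (s_0 + \eta s_1)^m - s_0^m
  \ge \eta^m\bigl((s_0+s_1)^m - s_0^m\bigr) = \eta^m\lambda\,.
\]
In both cases $\omega(1/4) \le \vartheta\,\omega(1)$, where $\vartheta = 1 -
\eta^m/3$. So, with no assumption on $\omega(1)$, we have $\omega(1/4) \le
\vartheta\,\omega(1) + C_0\kappa^{-1/8}$. Using \eqref{scaling} with $\mu = 1$ we
deduce that $\omega(r/4) \le \vartheta\,\omega(r) + C_0(\kappa r^2)^{-1/8}$ for
$r \le 1$. By iteration, $\omega(4^{-j}) \le \vartheta^j +
C_0(1-\vartheta)^{-1}(\kappa 4^{-2j})^{-1/8}$, and the result follows since
$\omega$ is nondecreasing.
\end{proof}

\begin{cor}\label{cor:low}
For any $\delta \in (0,1)$ there exists $c_\delta > 0$ such that
$\sup_{Q_{1/2}}H \ge \delta$ implies $H(0) \ge c_\delta$.
\end{cor}

\begin{proof}
Take $z \in Q_{1/2}$ with $H(z) \ge \delta/2$. By Proposition~\ref{prop:osc},
applied in $Q_{1/2}(z)$, there are $r_1 \le 1/2$ and $\kappa_1$, depending on
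$\delta$, such that $h \ge \delta/4$ in $Q_{r_1}(z)$ if $\kappa \ge \kappa_1$. In
that case we conclude by applying Lemma~\ref{lem:KS} to $h^{1/m}$ in $Q_1$.

If $\kappa \le \kappa_1$, one of the functions $u,v$ is at least $\delta/2$ at
$z$. By \eqref{slow} it is at least $\delta/4$ in $Q_{r_2}(z)$, for some $r_2 =
r_2(\delta) \le 1/4$. Since $u_t - a\Delta u \ge -\kappa_1u$ and $v_t - b\Delta v
\ge -\kappa_1v$, both $e^{\kappa_1t}u$ and $e^{\kappa_1t}v$ are supersolutions,
and Lemma~\ref{lem:KS} applies again.
\end{proof}

\section{Uniform estimates on the derivatives}\label{sec4}

\subsection{Solutions close to an equilibrium}\label{ssec41}

With Section~\ref{sec6} in mind, we consider a general system
\begin{equation}\label{abs}
  \cL y + S\bigl(y + g(y)\bigr) = 0\,, \qquad \cL = \partial_t - D\Delta\,,
\end{equation}
where $y$ takes values in $\R^I$, $D$ is a positive diagonal matrix, $S$ is a
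constant matrix, and $g$ is a polynomial map with $g(0) = 0$ and $g'(0) = 0$.
Let $\cD$ be the space of smooth functions on $\R^N \times (-\infty,0]$ whose
support is a compact subset of $Q_1$. They need not vanish at $t = 0$. For
$f \in \cD$ and $p \in \N$ we set $\|f\|_p = \sum_{|\gamma| \le p}
\|\partial^\gamma f\|_{L^2(Q_1)}$. Our only assumption on $S$ is that
\begin{equation}\label{MR}
  \|Y_t\|_0 + \|\Delta Y\|_0 \le K\,\|(\cL + S)Y\|_0 \qquad
  \hbox{for all } Y \in \cD^I\,.
\end{equation}

\begin{prop}\label{prop:eps}
Assume \eqref{MR} and let $\ell \in \N$. There exist $\epsilon \in (0,1)$ and
$C > 0$, depending only on $N,D,g,K,\ell$, such that any smooth solution of
\eqref{abs} on $\overline{Q_1}$ with $\sigma := \|y\|_{L^\infty(Q_1)} \le \epsilon$
satisfies $|\partial^\gamma y(0)| \le C\sigma$ for $|\gamma| \le \ell$.
\end{prop}

\begin{proof}
Fix an even integer $p \ge \ell + N + 2$. For $f,f_1,f_2 \in \cD$ and
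$|\gamma| \le \ell$ we have
\begin{gather}
  \|\partial^\gamma f\|_\infty \le C\|f\|_p\,, \qquad
  \|f\|_{p-1} \le C\|f\|_p^{1-1/p}\|f\|_0^{1/p}\,, \label{sob}\\
  \|f_1f_2\|_p \le C\bigl(\|f_1\|_\infty\|f_2\|_p + \|f_2\|_\infty\|f_1\|_p\bigr)\,.
  \label{tame}
\end{gather}
To see this, extend the functions to $t > 0$ by a reflection of sufficiently high
order, which is bounded for all the norms involved. On $\R^{N+1}$ the Fourier
transform gives \eqref{sob}. It also shows that $\|f\|_p$ is equivalent to the sum
of the $L^2$ norms of $f$, $\partial_t^{p/2}f$ and $\partial_{x_i}^pf$. So
\eqref{tame} follows from Moser's product inequality \cite[Chapter~13, \S3]{Tay},
used in one variable at a time.

Applying \eqref{MR} to $\partial^\gamma Y$ for $|\gamma| \le p-2$, and using
Poincar\'e's inequality and the equality of the $L^2$ norms of $\nabla^2Y$ and
$\Delta Y$, we obtain
\begin{equation}\label{MRp}
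  \|Y\|_p \le C\|(\cL + S)Y\|_{p-2}\,, \qquad Y \in \cD^I\,.
\end{equation}
Let $r_j = 1 - 2^{-j-1}$ and $\Lambda = 2^p$. Choose $\zeta_j \in \cD$, supported
in $Q_{r_{j+1}}$, such that $0 \le \zeta_j \le 1$, $\zeta_j = 1$ on $Q_{r_j}$, and
$|\partial^\gamma\zeta_j| \le C\Lambda^j$ for $|\gamma| \le p$. By \eqref{abs},
the function $Y = \zeta_j(y + g(y))$ satisfies
\[
  (\cL + S)Y = [\cL,\zeta_j]\,y + \cL\bigl(\zeta_j\,g(y)\bigr)\,.
\]
The point is that $S$ does not appear in the right-hand side. There we may
replace $y$ by $\zeta_{j+1}y$, and the commutator involves at most one space
derivative of $y$. Setting $A_j = \|\zeta_jy\|_p$, we deduce from
\eqref{sob}--\eqref{MRp} that
\begin{align*}
  A_j &\le C\|\zeta_j\,g(\zeta_{j+1}y)\|_p + C\Lambda^j\|\zeta_{j+1}y\|_{p-1} \\
  &\le C_1\sigma A_{j+1} + C\Lambda^j\sigma^2 + C\Lambda^jA_{j+1}^{1-1/p}\sigma^{1/p}\,.
\end{align*}
Let $\vartheta = \Lambda^{-p}/2$ and choose $\epsilon$ so that $C_1\epsilon \le
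\vartheta/2$. Young's inequality gives $A_j \le \vartheta A_{j+1} +
C\Lambda^{pj}\sigma$, hence $A_0 \le \vartheta^jA_j + 2C\sigma$ for all $j$. As $y$
is smooth on $\overline{Q_1}$, we have $A_j = \cO(\Lambda^j)$, so that
$\vartheta^jA_j \to 0$. Thus $A_0 \le 2C\sigma$, and we conclude by \eqref{sob}.
\end{proof}

\subsection{The linear estimate for two species}\label{ssec42}

In the variables $y = (u-1,v-1)$, system \eqref{RD2} has the form \eqref{abs} with
$D = \mathrm{diag}(a,b)$ and
\begin{equation}\label{Sdef}
  y + g(y) = \Bigl(\frac{u^n-1}{n}\,,\,\frac{v^m-1}{m}\Bigr)\,, \qquad
  SY = (nY_1 - mY_2)\,(\alpha,-\beta)\,.
\end{equation}
Note that $g$ does not depend on $\alpha,\beta$.

\begin{lem}\label{lem:MR}
The matrix $S$ in \eqref{Sdef} satisfies \eqref{MR} with $K$ independent of
$\alpha,\beta$.
\end{lem}

\begin{proof}
By symmetry we may assume $\alpha \le \beta$. With $q = nY_1 - mY_2$ and
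$F = (\cL + S)Y$, we have
\begin{equation}\label{lin}
  \partial_tY_1 - a\Delta Y_1 + \alpha q = F_1\,, \qquad
  \partial_tY_2 - b\Delta Y_2 - \beta q = F_2\,.
\end{equation}
Multiply these equations by $-n\Delta Y_1$ and $-m(\alpha/\beta)\Delta Y_2$, add
them, and integrate over $Q_1$. The time derivatives give nonnegative terms at
$t = 0$, and the reaction gives $\alpha\|\nabla q\|_0^2 \ge 0$. By Young's
inequality, and since $\alpha/\beta \le 1$, we obtain $\|\Delta Y_1\|_0 \le
C\|F\|_0$. Next,
\[
  q_t - b\Delta q + (n\alpha + m\beta)q = nF_1 - mF_2 + n(a-b)\Delta Y_1\,.
\]
Testing with $-\Delta q$ and with $(n\alpha + m\beta)q$, we find $\|\Delta q\|_0 +
(n\alpha + m\beta)\|q\|_0 \le C\|F\|_0$. This bounds $\Delta Y_2$, and then
\eqref{lin} bounds $Y_t$.
\end{proof}

\subsection{From local to global estimates}\label{ssec43}

We can now prove the interior estimate. Its dependence on $H(0)$ will be used in
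Section~\ref{sec5}.

\begin{prop}\label{prop:local}
For any $\gamma \in \N^{N+1}$ and $\theta \in (0,1)$ there is a constant $C$,
independent of $\alpha,\beta$, such that all normalized solutions satisfy
\[
  |\partial^\gamma u(0)| \le C\,H(0)^{\theta/n}\,, \qquad
  |\partial^\gamma v(0)| \le C\,H(0)^{\theta/m}\,.
\]
\end{prop}

\begin{proof}
We first claim that, for any $\delta \in (0,1)$,
\begin{equation}\label{doubling}
  \sup_{Q_{1/2}}H \ge \delta \quad \Longrightarrow \quad
  |\partial^\gamma u(0)| + |\partial^\gamma v(0)| \le C(\gamma,\delta)\,.
\end{equation}
By Corollary~\ref{cor:low}, $\mu := H(0) \ge c_\delta$. Let $\epsilon$ be given by
Proposition~\ref{prop:eps} and Lemma~\ref{lem:MR}, with $\ell = |\gamma|$. By
Proposition~\ref{prop:osc}, there are $r$ and $\kappa_0$, depending on
$\gamma,\delta$, such that $\omega(r) \le \epsilon c_\delta/2$ if $\kappa \ge
\kappa_0$. In that case the rescaled solution \eqref{scaling} satisfies
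$|\tilde u - 1| \le |\tilde u^n - 1| \le \epsilon/2$ in $Q_1$, and similarly
$|\tilde v - 1| \le \epsilon/2$. So Proposition~\ref{prop:eps} gives
\eqref{doubling}. If $\kappa \le \kappa_0$, we use \eqref{slow} instead.

In the general case, fix $s \ge 1$ such that $|\gamma|/s \le (1-\theta)/m$, and
let $\mu(r) = \sup_{Q_r}H$. Let $r$ be the largest of the numbers $1, 1/2, 1/4,
\dots$ such that $\mu(r/2) \ge 2^{-s}\mu(r)$. It exists because $\mu(r) \ge H(0) >
0$. By maximality, $\mu := \mu(r) \le r^s$. The rescaled solution \eqref{scaling}
is normalized and satisfies the hypothesis of \eqref{doubling} with $\delta =
2^{-s}$. Therefore
\[
  |\partial^\gamma u(0)| \le C\mu^{1/n}r^{-|\gamma|} \le C\mu^{1/n - |\gamma|/s}
  \le C\mu^{\theta/n}\,,
\]
and in the same way $|\partial^\gamma v(0)| \le C\mu^{\theta/m}$. Finally,
Corollary~\ref{cor:low} for the rescaled solution gives $\mu \le H(0)/c_\delta$.
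\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1} and Corollary~\ref{cor:GS}]
We may assume that the solution is positive. Given $(x,t)$ with $t > 0$, we
translate this point to the origin and apply \eqref{scaling} with $r = \sqrt t/2$
and $\mu = M$. This produces a normalized solution, so
Proposition~\ref{prop:local} gives, at $(x,t)$,
\begin{equation}\label{refined}
  |\partial^\gamma u| \le \frac{CM^{1/n}}{t^{|\gamma|/2}}
  \Bigl(\frac{H}{M}\Bigr)^{\theta/n}\,, \qquad
  |\partial^\gamma v| \le \frac{CM^{1/m}}{t^{|\gamma|/2}}
  \Bigl(\frac{H}{M}\Bigr)^{\theta/m}\,.
\end{equation}
As $H \le M$, the first two bounds in \eqref{mainest} follow. Leibniz's rule then
gives $|\partial^\gamma\rho| \le CMt^{-|\gamma|/2}$, and the identity $nk\rho =
a\Delta u - u_t$ gives $|\partial^\gamma\rho| \le CM^{1/n}k^{-1}t^{-1-|\gamma|/2}$.
Together they yield the third bound. Estimate \eqref{conj} is a particular case.
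Finally, if $(n,m) = (1,2)$,
\[
  k(1+4v)\rho - 2(a-b)v\Delta v - 2a|\nabla v|^2 = a\Delta\rho - \rho_t\,,
\]
and the right-hand side is $\cO(t^{-2})$ by \eqref{mainest}. This is \eqref{slaving}.
\end{proof}

\section{The effective diffusion equation}\label{sec5}

In this section constants may also depend on $k$ and $M$.

\subsection{The fast reaction limit}\label{ssec51}

A weak solution of \eqref{eff} with data $w_0$ is a bounded function $W \ge 0$ such
that $W = w_0 + \Delta\int_0^t\Phi(W)\dd s$ in the sense of distributions.

\begin{lem}\label{lem:Z}
Let $W$ be a weak solution with data $w_0$. Let $w \ge 0$ be bounded and satisfy
$w = w_0 + \Delta\int_0^t(\Phi(w) + E)\dd s$, where $|E(x,t)| \le e(t)$ for some
bounded function $e$. Then $Z = \int_0^t(\Phi(w) - \Phi(W) + E)\dd s$ satisfies
\begin{equation}\label{Zeq}
  \Delta Z = w - W\,, \qquad Z_t = \bar A\,\Delta Z + E\,, \qquad
  \|Z(t)\|_\infty \le \int_0^te(s)\dd s\,,
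\end{equation}
where $\min(a,b) \le \bar A(x,t) \le \max(a,b)$. In particular, weak solutions are
unique.
\end{lem}

\begin{proof}
The two identities are clear, with $\bar A = (\Phi(w) - \Phi(W))/(w - W)$ where
$w \neq W$. Since $Z_t$ and $\Delta Z$ are bounded and $|Z| \le Ct$, the function
$Z$ is continuous and belongs locally to $W^{2,1}_p$ for all $p < \infty$. For
$\eta > 0$, the functions
\[
  \pm Z - \int_0^te(s)\dd s - \eta\bigl(|x|^2 + 2N\max(a,b)\,t\bigr)
\]
are strong subsolutions for $\partial_t - \bar A\Delta$. They are nonpositive at
$t = 0$, and for large $|x|$ on any bounded time interval. By the maximum
principle for strong solutions \cite[Chapter~VII]{Li} they are nonpositive
everywhere, and we let $\eta \to 0$. Uniqueness is the case $E = 0$.
\end{proof}

\begin{lem}\label{lem:fast}
Let $(u_j,v_j)$ solve \eqref{RD} with rates $k_j \to \infty$ and data satisfying
\eqref{data} for a fixed $M$. Assume that $(mu_j + nv_j)(0) \to w_0$ in the
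weak-$*$ topology. Then $(u_j,v_j)$ converges in $C^\infty_{\rm loc}(\R^N \times
(0,\infty))$ to $(U,V) = (\cU(W),\cV(W))$, where $W$ is the weak solution with data
$w_0$. Moreover
\begin{equation}\label{UVest}
  \|\partial^\gamma U(t)\|_\infty + \|\partial^\gamma V(t)\|_\infty
  \le C_\gamma\,t^{-|\gamma|/2}\,, \qquad t > 0\,, \quad \gamma \in \N^{N+1}\,.
\end{equation}
\end{lem}

\begin{proof}
By Theorem~\ref{main1}, any subsequence has a further subsequence that converges
in $C^\infty_{\rm loc}$ to a pair $(U,V)$ satisfying \eqref{UVest} and $U^n = V^m$.
Passing to the limit in the identity $mu_j + nv_j = (mu_j + nv_j)(0) +
\Delta\int_0^t(mau_j + nbv_j)\dd s$, we see that $W = mU + nV$ is a weak solution
with data $w_0$. By uniqueness the whole sequence converges.
\end{proof}

Taking the same data for all $j$, we see that the solution of \eqref{eff} exists
and satisfies \eqref{UVest}.

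\subsection{Convergence at almost optimal rate}\label{ssec52}

Let $(u,v)$ and $W$ be as in Theorem~\ref{main2}, and let $\nu_* =
1/\max(1,n-1)$. We prove here that \eqref{effest} holds for all $\nu \in
(0,\nu_*)$, which settles the case $n \ge 2$. Set $w = mu + nv$ and
$d = u - \cU(w)$, so that $v - \cV(w) = -md/n$. Then
\[
  w_t = \Delta\bigl(\Phi(w) + E\bigr)\,, \qquad E = m(a-b)\,d\,.
\]
In the decomposition
\begin{equation}\label{rhod}
  \rho = \bigl(u^n - \cU(w)^n\bigr) + \bigl(\cV(w)^m - v^m\bigr)\,,
\end{equation}
both terms have the sign of $d$. Thus $\cU(w)$ lies between $u$ and $v^{m/n}$, and
\[
  |d| \le d_1 := |u - v^{m/n}| \le H^{1/n}\,, \qquad d_1H^{(n-1)/n} \le |\rho|\,.
\]
If $n = 1$ this gives $|d| \le |\rho| \le C/t$. If $n \ge 2$, we use the bound
$|\rho| \le Ct^{-1}H^{\theta/n}$, which follows from \eqref{refined} and $nk\rho =
a\Delta u - u_t$. It gives $d_1^{\,n-\theta} \le d_1H^{(n-1-\theta)/n} \le C/t$ for
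any $\theta \in (0,1)$. In all cases
\[
  \|d(t)\|_\infty \le C(1+t)^{-\nu} \qquad \hbox{for every } \nu \in (0,\nu_*)\,.
\]

By Lemma~\ref{lem:Z} we have $w - W = \Delta Z$ with $\|Z(t)\|_\infty \le
Ct^{1-\nu}$. The function $Z$ is smooth for $t > 0$, because $Z_t$ and $\Delta Z$
are. By \eqref{mainest} and \eqref{UVest}, $\|\Delta^jZ(t)\|_\infty \le C_jt^{1-j}$
for all $j \ge 1$. The Landau--Kolmogorov inequality on the half-line, applied to
$s \mapsto (e^{s\Delta}Z(t))(x)$, gives
\[
  \|w(t) - W(t)\|_\infty \le C\|Z(t)\|_\infty^{1-1/j}\|\Delta^jZ(t)\|_\infty^{1/j}
  \le Ct^{-\nu(1-1/j)}\,.
\]
Since $\cU,\cV$ are Lipschitz, the left-hand side of \eqref{effest} is at most
$C(\|d\|_\infty + \|w - W\|_\infty)$, and it is also uniformly bounded. As $j$ and
$\nu < \nu_*$ are arbitrary, the claim follows.

\subsection{The sharp rate for $n = 1$}\label{ssec53}

If $n = 1$ we have $E = \cO(t^{-1})$, and \eqref{Zeq} only gives $Z = \cO(\log t)$.
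We show that $Z$ is in fact bounded. We assume throughout that $t \ge 1$.

Here $\cV$ is the inverse of $v \mapsto v + mv^m$, so $\cU$, $\cV$, $\Phi$ and
$\Phi^{-1}$ are smooth on $[0,\infty)$. By \eqref{rhod} we have $\rho = d\,\bigl(1 +
m\sum_{i=0}^{m-1}\cV(w)^iv^{m-1-i}\bigr)$. Hence, for some function $\chi$ which is
smooth on $\R_+^2$,
\begin{equation}\label{Eest}
  E = \chi(u,v)\,k\rho = \chi(u,v)(a\Delta u - u_t)\,, \qquad
  |\partial^\gamma E| \le Ct^{-1-|\gamma|/2}\,.
\end{equation}
We know from Section~\ref{ssec52} that $|u - U| + |v - V| \le Ct^{-3/4}$. The
function $(x,s) \mapsto (u - U)(\sqrt t\,x,ts)$ has derivatives of all orders
bounded on $\R^N \times [1,2]$, uniformly in $t$. By interpolation,
$|\partial^\gamma(u - U)| \le Ct^{-3/2}$ when $|\gamma| = 2$. Therefore
$E = \chi(U,V)(a\Delta U - U_t) + \cO(t^{-3/2})$.

Let $p = \Phi(W)$, $q = \Delta p$, $A = A(p) = \Phi'(W)$, and $L = \partial_t -
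A\Delta$. Then $Lp = 0$, and $U,V$ are smooth functions of $p$. Also $\Phi(w) -
\Phi(W) = A\Delta Z + \cO(t^{-3/2})$ by Taylor's formula. We conclude that
\begin{equation}\label{LZ}
  LZ = \phi(p)\,q + \psi(p)|\nabla p|^2 + \cO(t^{-3/2})\,,
\end{equation}
for some smooth functions $\phi,\psi$. We now introduce
\[
  X_1 = |\nabla p|^2\,, \qquad X_2 = t\,|\nabla^2p|^2\,, \qquad
  X_3 = t^2|\nabla q|^2\,, \qquad X = X_1 + X_2 + X_3\,.
\]
By \eqref{UVest}, the functions $p$, $t|\nabla p|^2$ and $tq$ are bounded. Since
$Lq = 2A'\nabla p\cdot\nabla q + A'q^2 + A''qX_1$, we have $t|Lq| \le C(X_1 + X_2 +
\sqrt{X_1X_3})$. Direct calculations then give
\begin{align*}
  L(p^2) &= -2AX_1\,, \\
  L(t|\nabla p|^2) &= (1 + 2A'tq)X_1 - 2AX_2 \le CX_1 - 2AX_2\,, \\
  L(t^2q^2) &= 2tq^2 + 2t^2q\,Lq - 2AX_3 \le C(X_1 + X_2) - AX_3\,, \\
  L\bigl(t\phi(p)q\bigr) &= \phi q + t\bigl(\phi\,Lq - A\phi''qX_1
  - 2A\phi'\nabla p\cdot\nabla q\bigr) = \phi q + \cO(X)\,.
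\end{align*}
As $A \ge \min(a,b)$, the first three lines show that a suitable combination $G$
of $p^2$, $t|\nabla p|^2$ and $t^2q^2$, with positive coefficients, satisfies
$LG \le -X$. This function $G$ is bounded. By \eqref{LZ} and the last line, if
$C_1$ is large enough,
\[
  L\Bigl(\pm\bigl(Z - t\phi(p)q\bigr) + C_1G + C_1t^{-1/2}\Bigr) \le 0\,.
\]
The functions to which $L$ is applied are bounded on $\R^N \times [1,T]$ for every
$T$, and at most $C$ at $t = 1$. The maximum principle gives $\|Z(t)\|_\infty \le
C$ for all $t \ge 1$.

Finally, in \eqref{Zeq} we can take $\bar A = \int_0^1\Phi'(W + s(w - W))\dd s$,
so that $|\partial^\gamma\bar A| \le Ct^{-|\gamma|/2}$. For $t \ge 2$, the function
$\tilde Z(x,s) = Z(\sqrt t\,x,ts)$ solves $\tilde Z_s = \bar A\Delta\tilde Z + tE$
on $\R^N \times [1/2,1]$, where $\bar A$ and $E$ are evaluated at $(\sqrt t\,x,ts)$.
By \eqref{Eest}, the coefficient and the source are bounded in $C^1$, uniformly in
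$t$. The interior Schauder estimate \cite[Chapter~IV]{Li} gives $\|\Delta\tilde
Z(1)\|_\infty \le C$, that is $\|w(t) - W(t)\|_\infty \le C/t$. Since $|d| \le C/t$
too, the proof of Theorem~\ref{main2} is complete. \qed

\subsection{Diffusive mixing and optimality}\label{ssec54}

Assume that $mu_0 + nv_0 \to w_\pm$ as $x_1 \to \pm\infty$, uniformly in the other
variables, where $w_+ \neq w_-$. The functions $(u,v)(\sqrt T\,x,Tt)$ solve
\eqref{RD} with rate $kT$. By Lemma~\ref{lem:fast} they converge in $C^\infty_{\rm
loc}$, as $T \to +\infty$, to the pair $(U,V)$ associated with the step function
$w_0 = w_\pm$. By uniqueness, $U$ and $V$ depend only on $x_1/\sqrt t$, and they
are not constant. This is diffusive mixing, with no restriction on $w_\pm \ge 0$.
If $mu_0 + nv_0$ is exactly the step function, \eqref{effest} gives a uniform rate.

We now justify Remark~\ref{rem:opt}. The profiles $U,V$ at $t = 1$ are bounded and
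nonconstant, so none of their derivatives vanishes identically. This proves the
claim on $\partial_{x_1}^ju$ and $\partial_{x_1}^jv$. Next,
\[
  kT\rho(\sqrt T\,x,T) \,\longrightarrow\, \tfrac1n(a\Delta U - U_t)(x,1)
  = \tfrac1m(V_t - b\Delta V)(x,1)\,.
\]
If this limit vanishes identically, the profiles satisfy $U' =
c_1e^{-x_1^2/(4a)}$ and $V' = c_2e^{-x_1^2/(4b)}$ with $c_1c_2 \neq 0$. They have
positive limits at one end of the line, and $nU^{n-1}U' = mV^{m-1}V'$, which
forces $a = b$. Then $V = U^{n/m}$ is an affine function of $U$, so $n = m$. In all
other cases $\liminf t\|\rho(t)\|_\infty > 0$. Since $|\rho|$ is at most a multiple
of the left-hand side of \eqref{effest}, that estimate fails for $\nu > 1$.

If $n \ge 2$, take the constant data $(u_0,v_0) = (\sigma,0)$ with $\sigma$ small,
and $M = 1$. Then $W = m\sigma$ and $\cU(W) \le \cV(W)$, so $\cV(W) \ge \sigma/2$.
On the other hand $v(t) \le mk\sigma^nt$. At time $t = \sigma^{1-n}/(4mk)$ we thus
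have $\cV(W) - v \ge \sigma/4$, which is a fixed multiple of $t^{-1/(n-1)}$.
Letting $\sigma \to 0$, we see that \eqref{effest} fails for $\nu > 1/(n-1)$.

\section{Stability analysis of complex balanced equilibria}\label{sec6}

This section is devoted to the proof of Theorem~\ref{main3}. We equip $\R^I$ with
the scalar product $\langle y,y'\rangle = \sum_iy_iy_i'/c_{*i}$, for which $D$ is
symmetric and positive definite. Let $\Gamma$ be the span of the vectors $\xi_j' -
\xi_j$, let $P$ be the orthogonal projection onto $\Gamma$, and let $J = R'(c_*)$.
Then $Jy = \sum_jk_jc_*^{\xi_j}\langle\xi_j,y\rangle(\xi_j' - \xi_j)$. By
\eqref{CB} we have $\sum_jk_jc_*^{\xi_j}(f(\xi_j') - f(\xi_j)) = 0$ for any function
$f$. Taking $f(\xi) = \langle\xi,y\rangle^2$, we recover the classical identity
\begin{equation}\label{Jneg}
  \langle Jy,y\rangle = -\frac12\sum_jk_jc_*^{\xi_j}\langle\xi_j' - \xi_j,y\rangle^2
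  \le -\lambda|Py|^2\,, \qquad \hbox{for some } \lambda > 0\,.
\end{equation}
Hence the restriction $J_\Gamma : \Gamma \to \Gamma$ is invertible. Applying
\eqref{Jneg} to $y + sy'$, with $y \perp \Gamma$, $y' \in \Gamma$ and $s \to 0^\pm$,
we find $\langle Jy,y'\rangle = 0$, so that $J = JP$. As $R$ takes its values in
$\Gamma$, we can write
\begin{equation}\label{gdef}
  R(c_* + y) = J\bigl(y + g(y)\bigr)\,, \qquad g(y) = J_\Gamma^{-1}R(c_* + y) - Py\,,
\end{equation}
and $g$ vanishes to second order at the origin. After a parabolic rescaling by a
factor $r$, the function $y = c - c_*$ thus solves \eqref{abs} with $S = -r^2J$.

\begin{lem}\label{lem:MR2}
The matrix $S = -r^2J$ satisfies \eqref{MR} with $K$ independent of $r > 0$.
\end{lem}

\begin{proof}
Let $F = (\cL + S)Y$. Testing with $-\Delta Y$ and using \eqref{Jneg}, we obtain
$\|\Delta Y\|_0 \le C\|F\|_0$. We then test the equation $Y_t + SY = F + D\Delta Y$
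with $r^2PY$. Since $\langle SY,PY\rangle \ge \lambda r^2|PY|^2$, we find
$r^2\|PY\|_0 \le C\|F\|_0$. This bounds $SY = -r^2JPY$, hence also $Y_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $\epsilon$ be given by Proposition~\ref{prop:eps} for derivatives of order up
to $\ell + 3$, and let $\sigma_0 = \|c_0 - c_*\|_\infty$. Assume that the solution
exists on $[0,T]$ and that $\sigma := \sup_{0 < t \le T}\|y(t)\|_\infty \le
\epsilon$. Applying Proposition~\ref{prop:eps} in the cylinders $Q_{\sqrt
t/2}(x,t)$, we get $|\partial^\gamma y| \le C\sigma t^{-|\gamma|/2}$ for $|\gamma|
\le \ell + 3$. We estimate $R(c)$ by the chain rule if $t \le 1$, and by the
identity $R(c) = \cL y$ if $t \ge 1$. This gives
\begin{equation}\label{apriori}
  |\partial^\gamma y| + (1+t)|\partial^\gamma R(c)| \le C\sigma\,t^{-|\gamma|/2}\,,
  \qquad 0 < t \le T\,, \quad |\gamma| \le \ell + 1\,.
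\end{equation}
It remains to show that $\sigma \le C\sigma_0$. Since $Py = J_\Gamma^{-1}R(c) -
g(y)$, we deduce from \eqref{apriori} that
\[
  |Py| + t^{1/2}|\nabla Py| \le C\sigma\Bigl(\sigma + \frac{1}{1+t}\Bigr)\,.
\]
The other component $w = (1-P)y$ solves $w_t = D_0\Delta w + (1-P)D\Delta Py$,
where $D_0 = (1-P)D(1-P)$ is symmetric and positive definite on $\Gamma^\perp$. In
Duhamel's formula we put one derivative on the heat kernel, and we find
\[
  \|w(t)\|_\infty \le C\sigma_0 + C\sigma\int_0^t\Bigl(\sigma + \frac{1}{1+s}\Bigr)
  \frac{{\rm d}s}{\sqrt{s(t-s)}}
  = C\sigma_0 + C\pi\sigma\Bigl(\sigma + \frac{1}{\sqrt{1+t}}\Bigr)\,.
\]
Altogether $\|y(t)\|_\infty \le C_1\bigl(\sigma_0 + \sigma^2 +
\sigma(1+t)^{-1/2}\bigr)$ for $t \le T$, with $C_1$ independent of $T$. We reduce
$\epsilon$ so that $C_1\epsilon \le 1/4$, and we fix $T_0 > 0$ such that
$C_1(1+T_0)^{-1/2} \le 1/4$. For $T_0 \le t \le T$ we then have $\|y(t)\|_\infty \le
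C_1\sigma_0 + \sigma/2$. For $t \le \min(T_0,T)$, Gr\"onwall's lemma gives
$\|y(t)\|_\infty \le C\sigma_0$. Hence $\sigma \le C_2\sigma_0$, with $C_2$
independent of $T$.

If $\sigma_0$ is small enough, the condition $\sigma \le \epsilon$ holds for small
$T$, and it implies $\sigma \le \epsilon/2$. By continuity the solution is global
and $\sigma \le C_2\sigma_0$ for all $T$. The theorem now follows from
\eqref{apriori}.
\end{proof}

\section{Conclusion and perspectives}\label{sec7}

For the reaction $n\cA \rightleftharpoons m\cB$, unequal diffusivities change the
equation for the slow motion along $\cE$, but they do not slow down the decay of
the derivatives or of the reaction term. Two further consequences are immediate.
Letting the initial time tend to $-\infty$ in Theorem~\ref{main1}, we see that
every bounded nonnegative ancient solution of \eqref{RD} in $\R^N$ is a constant in
$\cE$. Also, Proposition~\ref{prop:local} is purely local. It thus shows that the
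fast reaction limit of uniformly bounded solutions, as studied in \cite{BH}, takes
place in $C^\infty_{\rm loc}$ in the interior of the space-time domain.

Two questions remain open. We do not know whether \eqref{effest} holds with $\nu =
1/(n-1)$ when $n \ge 2$. More importantly, for reactions such as $\cA_1
\rightleftharpoons \cA_2 + \cA_3$ we only treat data close to a positive
equilibrium. Large data would require a uniform bound on the solution and a
substitute for Lemma~\ref{lem:extremal}, both of which come here from the
cooperative structure of \eqref{RD}.

\end{document}
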